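# Gaussian limits for the debiased Lasso under dependent non-Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $p$ is proportional to $n$, it has been an open problem whether the debiased Lasso is asymptotically Gaussian for correlated non-Gaussian designs. We prove that it is for all well-conditioned sub-Gaussian rows whose quadratic forms concentrate. The whole estimator can be coupled to a Gaussian vector, with the same parameters as for a Gaussian design. Without concentration the statement is false. We show that debiasing with leave-one-out residuals restores normality under only a small-ball condition.

## 1. The problem and the results

Write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|v\|_\Sigma^2=v^\top\Sigma v$. We observe $y=X\beta+\varepsilon\in\mathbb R^n$ and let $n\to\infty$, with $K,\sigma,\lambda>0$ fixed.

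**(A)** The rows $x_i\in\mathbb R^p$ of $X$ are i.i.d. copies of a vector $x$ with $\|\langle x,v\rangle\|_{\psi_2}\le K\|v\|$ for all $v$ and $\Sigma:=\mathbb Exx^\top\succeq I/K$. The noise $\varepsilon\sim N(0,\sigma^2I)$ is independent of $X$. Also $1/K\le p/n\le K$ and $\|\beta\|_1\le K\sqrt n$.

The last bound holds, for a suitable $K$, whenever $\|\beta\|$ is bounded. No sparsity is assumed. Let
$$\hat\beta\in\arg\min_b\ \frac1{2n}\|y-Xb\|^2+\frac\lambda{\sqrt n}\|b\|_1,\qquad \hat r=y-X\hat\beta ,$$
with any measurable choice of minimizer. Put $\mathcal J=\{j:|(X^\top\hat r)_j|=\lambda\sqrt n\}$ and $\mathrm{df}=\operatorname{rank}X_{\mathcal J}$. Let $\hat k$ be any of $\mathrm{df}$, $\|\hat\beta\|_0$ and $|\mathcal J|$. The debiased Lasso of Javanmard and Montanari [JM] and its estimated noise level are
$$\hat\beta^d=\hat\beta+\frac{\Sigma^{-1}X^\top\hat r}{n-\hat k},\qquad \hat\tau=\frac{\sqrt n\,\|\hat r\|}{n-\hat k}.$$

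### Previous results

For Gaussian rows, $\hat\beta^d-\beta$ behaves like $N(0,\tau^2\Sigma^{-1}/n)$, on average or for most coordinates. Miolane and Montanari [MM] proved this for $\Sigma=I$. Bellec and Zhang [BZ2] and Celentano, Montanari and Wei [CMW] proved it for general $\Sigma$. Han and Shen [HS] treated non-Gaussian matrices with independent entries.

For dependent coordinates, universality of regularized estimators is known under block dependence [LS, TI] and, in the sparse regime, under linear dependence [MP]. For strongly convex penalties, universality of errors is known under approximate normality of projections [MS] or concentration of quadratic forms [GAH]. The performance of non-Gaussian empirical risk minimization beyond universality is studied in [YLTL, ZLTL].

The authors of [CMW] expected their theory to extend to correlated non-Gaussian designs. Liu [Liu] proved a stability formula for correlated sub-Gaussian rows and states the Gaussian limit of $\hat\beta^d$ as an open problem. I know of no earlier proof even for $x=\Sigma^{1/2}w$ with general $\Sigma$ and Rademacher $w$.

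### New results

We use two conditions.

**(Q)** For every sequence of symmetric matrices $B_n$ of bounded operator norm, $(x^\top B_nx-\operatorname{tr}B_n\Sigma)/n\to0$ in probability.

**(SB)** For every $\delta>0$ there is $t>0$ such that $\limsup_n\mathbb P(x^\top B_nx\le tn)\le\delta$ for every sequence $B_n\succeq0$ of bounded operator norm with $\operatorname{tr}B_n=n$.

Condition (Q) is the Bai–Zhou condition for the Marchenko–Pastur law [BaZ]. Under (A), it holds for $x=\Sigma^{1/2}w$ with independent standardized entries, for centered independent blocks of size $o(n)$, and for laws with bounded Poincaré constant. It implies (SB). Condition (SB) also covers finite mixtures of such laws, and scale mixtures with scale bounded below.

Define $\eta(v;\zeta)=\arg\min_b\{\frac\zeta2\|b-v\|_\Sigma^2+\frac\lambda{\sqrt n}\|b\|_1\}$. In the theorems, $g\sim N(0,I_p)$ is constructed on an extension of the probability space of the data.

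**Theorem 1 (universality).** Assume (A) and (Q). There are deterministic $\tau=\tau_n\in[\sigma,C]$ and $\zeta=\zeta_n\in[c,1]$, with $c>0$, such that, for $\beta^g=\beta+\tau\Sigma^{-1/2}g/\sqrt n$,
$$\|\hat\beta^d-\beta^g\|+\|\hat\beta-\eta(\beta^g;\zeta)\|+|\hat\tau-\tau|+|1-\hat k/n-\zeta|\xrightarrow{\mathbb P}0 .$$
With $u=\Sigma^{1/2}(\eta(\beta^g;\zeta)-\beta)$, the fixed-point equations of [CMW] hold asymptotically:
$$\tau^2=\sigma^2+\mathbb E\|u\|^2+o(1),\qquad \tau(1-\zeta)=\mathbb E\langle g,u\rangle/\sqrt n+o(1).\tag{1}$$
Within these ranges, (1) determines $(\tau,\zeta)$ up to $o(1)$. Thus the parameters agree asymptotically with those for $N(0,\Sigma)$ rows.

The Gaussian term $\beta^g-\beta$ has norm of order one, so the coupling error is negligible relative to it.

**Proposition 2 ((Q) cannot be dropped).** Let $p=n$, $\beta=0$ and $x=\varrho w$, where $w\sim N(0,I)$ and $\varrho^2$ is independent and uniform on $\{1/2,3/2\}$. Then (A) and (SB) hold. The variables $\sqrt n\hat\beta^d_j$ have a common, tight law, and none of its subsequential limits is Gaussian.

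Failures of Gaussian-design formulas for related designs appear in [EK, HS, LiS]. The next theorem gives a repair. Let $\hat\beta^{(i)}$ be a Lasso solution computed from the data without observation $i$, with the same normalization. Set
$$\hat e_i=y_i-x_i^\top\hat\beta^{(i)},\qquad \tilde\beta=\hat\beta+\frac1n\Sigma^{-1}X^\top\hat e,\qquad \hat\omega_j^2=\frac1n\sum_i(\Sigma^{-1}x_i)_j^2\,\hat e_i^2 .$$

**Theorem 3 (beyond universality).** Assume (A) and (SB). There are deterministic matrices $\Omega=\Omega_n$ with $\sigma^2\Sigma^{-1}\preceq\Omega\preceq CI$ such that
$$\|\tilde\beta-\beta-\Omega^{1/2}g/\sqrt n\|+\frac1p\sum_j|\hat\omega_j^2-\Omega_{jj}|\xrightarrow{\mathbb P}0 .$$

**Corollary 4 (inference).** Under Theorem 1, let $b=\hat\beta^d$ and $\mathrm{se}_j^2=\hat\tau^2(\Sigma^{-1})_{jj}/n$. Under Theorem 3, let $b=\tilde\beta$ and $\mathrm{se}_j^2=\hat\omega_j^2/n$. Put $T_j=(b_j-\beta_j)/\mathrm{se}_j$, and let $\Phi$ be the standard normal distribution function.

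1. $T_j\Rightarrow N(0,1)$ uniformly over $j$ outside a deterministic set of size $o(p)$.
2. For deterministic sets $\mathcal I\subseteq[p]$, $\sup_t|\#\{j\in\mathcal I:T_j\le t\}-|\mathcal I|\Phi(t)|=o_{\mathbb P}(p)$.
3. Apply Benjamini–Hochberg at level $\alpha$ to the $p$-values $2\Phi(-|b_j|/\mathrm{se}_j)$, and fix $\delta>0$. On the event of at least $\delta p$ rejections, the false discovery proportion is $\alpha\,\#\{j:\beta_j=0\}/p+o_{\mathbb P}(1)$.

Exceptional coordinates occur for $\hat\beta^d$ even with Gaussian rows [BZ2]. As in the Gaussian theory, $\Sigma$ is known. We obtain a rate of convergence for smooth penalties (Theorem 7), but not for the Lasso.

### Method

A related leave-one-out argument appears in Wang and Janson's analysis of the conditional randomization test [WJ]. They delete the tested column, study the statistic conditionally on the remaining data, and show that a second deletion has little effect. The inner product $\varepsilon^\top\hat r/n$ then identifies the signal scale.

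For general designs, a column of $X\Sigma^{-1}$ need not be centered given the other covariates. We therefore delete rows, and treat all $p$ statistics at once. Two conditionally independent redraws of one row move the vector of statistics in nearly orthogonal directions. This is enough for Stein's method in dimension $p\asymp n$. A second conditional randomization, of one noise variable, replaces the strong convexity that the Lasso lacks.

The expansions in Section 2 follow the leave-one-out method of El Karoui [EK]. Gaussian smoothing in Stein's method is used in the spirit of Bonis [Bo].

## 2. Leave-one-out estimates for smooth penalties

Sections 2 and 3 assume only (A). Let $R(v)=n^{-1}\sum_j\rho_j(\sqrt n\,v_j)$, where $\rho_j\in C^4$ and, for fixed $\mu,L>0$,
$$\mu\le\rho_j''\le L,\qquad |\rho_j'''|,\ |\rho_j''''|\le L,\qquad\|\nabla R(0)\|\le L.\tag{2}$$
Define
$$h=\arg\min_v\Big\{\frac{\|\varepsilon-Xv\|^2}{2n}+R(v)\Big\},\qquad r=\varepsilon-Xh,\qquad G=\Big(\frac{X^\top X}n+\nabla^2R(h)\Big)^{-1}.$$
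A superscript $(i)$ means that observation $(x_i,\varepsilon_i)$ is deleted, with normalizations unchanged. The operator $\mathbb E_i$ integrates over that observation only. Put $e_i=\varepsilon_i-x_i^\top h^{(i)}$. The estimates in this section hold, with the same proofs, for $n+O(1)$ observations.

Choose $C_0$ so that $\mathbb P(\|x\|^2>C_0n)\le e^{-n}$, and set
$$\bar G=\mathbb EG^{(1)},\qquad \gamma(x)=\min\{x^\top\bar Gx/n,\ C_0/\mu\},\qquad a(x)=\frac1{1+\gamma(x)},\qquad a_i=a(x_i).$$
Since $\|\bar G\|\le1/\mu$, the truncation is active with probability at most $e^{-n}$.

Write $Y\prec b$, or $Y=O_\prec(b)$, if $(\mathbb E\|Y\|^q)^{1/q}\le C_{q,\delta}n^\delta b$ for all $q\ge1$ and $\delta>0$. The constants are uniform in indices and may depend on $\mu,L$. This relation is preserved by products, conditional expectations and maxima of polynomially many terms. We use two standard facts.

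**(F1)** $\|X\|\prec\sqrt n$. If $v$ and a linear map $B$ are independent of $x_i$, then sub-Gaussianity gives
$$|\langle x_i,v\rangle|\le\|v\|O_\prec(1),\qquad\|Bx_i\|\le\|B\|_FO_\prec(1),\qquad\|Bx_i\|_\infty\le\|B\|O_\prec(1).$$

**(F2)** Let $Y$ be a function of the observations with values in a Euclidean space. Suppose $Y-Y^{(k)}\prec b$ for each $k$, where $Y^{(k)}$ does not depend on observation $k$. Then $Y-\mathbb EY\prec\sqrt n\,b$. This is Burkholder's inequality for the Doob martingale. If $Y$ also depends on an independent auxiliary variable, the same holds with $\mathbb EY$ conditioned on that variable.

**Lemma 5.** We have $h\prec1$, $e_i\prec1$, and
$$r_i=a_ie_i+O_\prec(n^{-1/2}),\qquad h-h^{(i)}=\frac{a_ie_i}nG^{(i)}x_i+O_\prec(n^{-1}),\tag{3}$$
$$\|G-G^{(i)}\|_F\prec1,\qquad Gx_i=a_iG^{(i)}x_i+O_\prec(1).\tag{4}$$
Moreover, if $v\prec1$ is independent of observation $i$, then
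$$h-h^{(i)}\prec n^{-1/2},\qquad\|h-h^{(i)}\|_\infty\prec n^{-1},\qquad\langle v,h-h^{(i)}\rangle\prec n^{-1}.\tag{5}$$

*Proof.* Strong convexity gives $\mu\|h\|\le\|X^\top\varepsilon\|/n+L\prec1$. The same holds for $h^{(i)}$, so $e_i\prec1$.

Let $\gamma_i=x_i^\top G^{(i)}x_i/n$ and $w=e_iG^{(i)}x_i/(n(1+\gamma_i))$. By (F1), $\|w\|_\infty\prec1/n$. The gradient of the full objective at $h^{(i)}+w$ equals
$$\nabla R(h^{(i)}+w)-\nabla R(h^{(i)})-\nabla^2R(h^{(i)})w .$$
Its $j$th entry is at most $L\sqrt n\,w_j^2$ in absolute value, so its norm is $\prec1/n$. Strong convexity gives $h-h^{(i)}-w\prec1/n$. This proves (5), and it proves (3) with $(1+\gamma_i)^{-1}$ in place of $a_i$.

Put $H_i=\nabla^2R(h)-\nabla^2R(h^{(i)})$, so that $H_i\prec n^{-1/2}$. Then
$$G=(\tilde G_i^{-1}+H_i)^{-1}=\tilde G_i-\tilde G_iH_i\tilde G_i+O_\prec(n^{-1}),\qquad \tilde G_i=G^{(i)}-\frac{G^{(i)}x_ix_i^\top G^{(i)}}{n(1+\gamma_i)}.\tag{6}$$
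This proves (4), again with $(1+\gamma_i)^{-1}$ in place of $a_i$. It remains to show $\gamma_i-\gamma(x_i)\prec n^{-1/2}$.

Let $x$ be a fresh row and $v=G^{(k)}x$. Then $\|v\|_\infty\prec1$, $\langle x_k,v\rangle\prec\sqrt n$ and $\tilde G_kx=v+O_\prec(1)$. By (6) and Taylor's formula,
$$\frac{x^\top(G-G^{(k)})x}n=-\frac{v^\top H_kv}n+O_\prec(n^{-1})=-\sum_j\frac{v_j^2\rho_j'''(\sqrt n\,h_j^{(k)})}{\sqrt n}(h-h^{(k)})_j+O_\prec(n^{-1}).$$
The coefficient vector in the sum has norm $\prec1$ and is independent of observation $k$. By (5), the whole expression is $\prec1/n$. Hence (F2) gives $x^\top(G-\mathbb EG)x/n\prec n^{-1/2}$. Apply this to the sample without observation $i$, with $x=x_i$. ∎

**Lemma 6.** Let $\varphi_i=\varphi(x_i,\varepsilon_i)\prec1$ be scalar and $m\in\{1,2\}$. Then
$$\mathbb E\Big|\frac1n\sum_i\varphi_ie_i^m-\mathbb E\varphi_1e_1^m\Big|\prec n^{-1/4}.$$
Also $\sigma^2+\|h\|_\Sigma^2-\mathbb Ee_1^2\prec n^{-1/2}$.

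*Proof.* The function $P(v)=\mathbb E[\varphi_1(\varepsilon_1-x_1^\top v)^m]$ is a polynomial of degree at most two, with $\nabla P(0)\prec1$ and $\nabla^2P\prec1$. By (5), $P(h)-P(h^{(k)})\prec1/n$. By (F2), both $P(h)$ and $P(h^{(i)})$ equal $\mathbb E\varphi_1e_1^m+O_\prec(n^{-1/2})$. Taking $\varphi=1$ and $m=2$ gives the second claim.

Let $f_i=\varphi_ie_i^m-P(h^{(i)})$, so $f_i\prec1$ and $\mathbb E_if_i=0$. For $k\ne i$, (5) and (F1) give $f_i-f_i^{(k)}\prec n^{-1/2}$. Thus $\mathbb Ef_if_k=\mathbb E(f_i-f_i^{(k)})f_k\prec n^{-1/2}$, which gives the first claim. ∎

## 3. Gaussian approximation of the whole score vector

Let $z=z(x)\in\mathbb R^p$ satisfy $\|\langle z,v\rangle\|_{\psi_2}\le L\|v\|$ for all $v$. Let $Z$ have rows $z_i=z(x_i)$. Fact (F1) also applies to $Z$. Define
$$M=\mathbb E[a_1z_1x_1^\top],\qquad V=\mathbb E[a_1^2e_1^2z_1z_1^\top],\qquad W=\mathbb E[a_1^2e_1^2z_1x_1^\top].$$
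By Hölder's inequality, their operator norms are $\prec1$. Let $\mathcal W_1$ be the Wasserstein distance for the Euclidean norm.

**Theorem 7.** Under (A) and (2),
$$\mathcal W_1\big(Z^\top r/n+Mh,\ N(0,V/n)\big)\prec n^{-1/12}.$$

For the proof, put
$$S=Z^\top r/\sqrt n+\sqrt n\,Mh,\qquad A=(M-Z^\top X/n)G,\qquad\Delta=S-S^{(1)}.$$
We have $A\prec1$ and
$$\Delta=\frac{z_1r_1}{\sqrt n}+\sqrt n\Big(M-\frac1n\sum_{k\ne1}z_kx_k^\top\Big)(h-h^{(1)}).$$
Therefore (3) gives
$$\Delta=\frac{a_1e_1}{\sqrt n}(z_1+A^{(1)}x_1)+\nu,\qquad\nu\prec n^{-1/2}.\tag{7}$$

For a function $F$ on $\mathbb R^p$, write $F_s(v)=\mathbb EF(v+sg)$. In this section $g$ is an independent standard Gaussian vector. In Lemma 8 and its applications, a prime means that observation 1 has been redrawn independently, with all other observations kept.

The increment $\Delta$ has norm of order one, so a pointwise Taylor expansion does not suffice. The next lemma uses the smallness of $\langle\Delta,\Delta'\rangle$ instead.

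**Lemma 8 (two redraws).** Let $F$ be a measurable map from $\mathbb R^p$ to a Euclidean space, with $\|F\|\le1$. Let $n^{-1/12}/2\le s\le1$. Let $U$ be a function of the data with values in that space. Suppose $U\prec n^2$ and $\langle U,U'\rangle\prec b$, where $b\ge1$. Then
$$\mathbb E\langle U,F_s(S)-F_s(S^{(1)})\rangle\prec\sqrt b\,n^{-1/4}/s,\tag{8}$$
$$\mathbb E\langle U,F_s(S)-F_s(S^{(1)})-\nabla F_s(S^{(1)})\Delta\rangle\prec\sqrt b\,n^{-1/2}/s^2.\tag{9}$$

*Proof.* Fix $0<\delta<1/9$. Consider the event that $|e_1|$, $\|A^{(1)}\|$, $\|\Delta\|$ and $\sqrt n\|\nu\|$ are all at most $n^\delta$. Its complement has probability $O(n^{-q})$ for every $q$. We may therefore set $U$ and $\Delta$ to zero outside it, at negligible cost. Then (7) gives
$$|\langle\Delta,\Delta'\rangle|\le n^{\delta-1/2}\big(|\langle z_1,\Delta'\rangle|+|\langle x_1,A^{(1)\top}\Delta'\rangle|+n^\delta\big).$$
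The vectors $\Delta'$ and $A^{(1)\top}\Delta'$ are independent of observation 1 and have norm at most $n^{2\delta}$. So $t=\langle\Delta,\Delta'\rangle/s^2$ satisfies
$$\|t\|_{\psi_2}\le Cn^{3\delta-1/2}/s^2=o(1).$$

Define
$$\ell_1=\exp\Big(\frac{\langle\Delta,g\rangle}s-\frac{\|\Delta\|^2}{2s^2}\Big)-1,\qquad \ell_2=\ell_1-\frac{\langle\Delta,g\rangle}s.$$
By a Gaussian change of measure, the left sides of (8) and (9) are $\mathbb E\langle U\ell_m,F(S^{(1)}+sg)\rangle$ for $m=1$ and $m=2$. The second factor does not depend on observation 1. By Cauchy–Schwarz, the square of this expectation is at most
$$\mathbb E\|\mathbb E_1[U\ell_m]\|^2=\mathbb E\big[\langle U,U'\rangle\,\mathbb E_g\ell_m\ell_m'\big].$$
Now $\mathbb E_g\ell_1\ell_1'=e^t-1$ and $\mathbb E_g\ell_2\ell_2'=e^t-1-t$. These are bounded in absolute value by $|t|^me^{|t|}$, whose $L^2$ norm is at most $C(n^{3\delta-1/2}/s^2)^m$. Apply Cauchy–Schwarz once more. Since $\delta$ is arbitrary, the lemma follows. ∎

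*Proof of Theorem 7.* Take $s=n^{-1/12}$. Let $F:\mathbb R^p\to\mathbb R^p$ satisfy $\|F\|\le1$, and let $J=\nabla F_s$ be the Jacobian of $F_s$. We first prove that, uniformly in $F$,
$$\mathbb E\langle S,F_s(S)\rangle-\mathbb E\langle V,J(S)\rangle\prec n^{1/4}/s^2.\tag{10}$$

Since $J(v)=\mathbb E[F(v+sg)g^\top]/s$, Bessel's inequality gives $\|J\|_F\le1/s$. Also $J=(\nabla F_{s/\sqrt2})_{s/\sqrt2}$. Thus (8), applied with the Frobenius inner product, gives
$$\mathbb E\langle U,J(S)-J(S^{(1)})\rangle\prec n^{1/4}/s^2\quad\text{if }\langle U,U'\rangle\prec n\text{ and }\|U\|_F\prec n^2.\tag{11}$$

**Step 1: conditional centering.** Let $d_i=a_ie_iz_i+Mh^{(i)}$. The definition of $M$ gives $\mathbb E_id_i=0$. By (3) and (5),
$$S-\frac1{\sqrt n}\sum_id_i=\frac1{\sqrt n}Z^\top(r_i-a_ie_i)_{i\le n}+\frac1{\sqrt n}\sum_iM(h-h^{(i)})\prec1 .$$
We have $\mathbb E\langle d_1,F_s(S^{(1)})\rangle=0$, and (F1) gives $\langle d_1,d_1'\rangle\prec\sqrt n$. Exchangeability and (9) now yield
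$$\mathbb E\langle S,F_s(S)\rangle=\mathbb E\big\langle\sqrt n\,\mathbb E_1[d_1\Delta^\top],J(S^{(1)})\big\rangle+O_\prec(n^{1/4}/s^2).\tag{12}$$

For any random vectors $\xi,\chi$, Cauchy–Schwarz applied to each column gives
$$\|\mathbb E\xi\chi^\top\|_F^2\le\|\mathbb E\xi\xi^\top\|\,\mathbb E\|\chi\|^2.$$
Insert (7) into $\sqrt n\,\mathbb E_1[d_1\Delta^\top]$. Apply this inequality, conditionally, to the pairs $(d_1,\sqrt n\,\nu)$ and $(a_1e_1(z_1+A^{(1)}x_1),Mh^{(1)})$. We obtain
$$\big\|\sqrt n\,\mathbb E_1[d_1\Delta^\top]-\hat V-\hat WA^{(1)\top}\big\|_F\prec1,\tag{13}$$
where $\hat V=\mathbb E_1[a_1^2e_1^2z_1z_1^\top]$ and $\hat W=\mathbb E_1[a_1^2e_1^2z_1x_1^\top]$.

**Step 2: concentration of $\hat V$ and $\hat W$.** Let $w$ stand for $z$ or $x$, and put
$$\Gamma(v)=\mathbb E\big[a(x)^2(\sigma^2+(x^\top v)^2)\,zw^\top\big].$$
Then $\Gamma(h^{(1)})$ is $\hat V$ or $\hat W$, respectively. Let a star denote an independent copy of $x$ and its functions. Each of $\langle x,x_*\rangle$ and $\langle z,z_*\rangle$ has $L^q$ norm at most $C_q\sqrt n$. Hence, for scalar $f=f(x)$,
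$$\|\mathbb E[fzw^\top]\|_F^2=\mathbb E[ff_*\langle z,z_*\rangle\langle w,w_*\rangle]\le Cn\,\mathbb Ef^2 .$$
Let $\Lambda_v$ be the derivative of $\Gamma$ at $v$. The last bound implies
$$\|\Lambda_v\xi\|_F\le C\sqrt n\|v\|\|\xi\|,\qquad\|\Gamma(v+\xi)-\Gamma(v)-\Lambda_v\xi\|_F\le C\sqrt n\|\xi\|^2 .$$
The squared Hilbert–Schmidt norm of the linear map $\Lambda_v$ is
$$4\,\mathbb E\big[a^2a_*^2(x^\top v)(x_*^\top v)\langle x,x_*\rangle\langle z,z_*\rangle\langle w,w_*\rangle\big]\le Cn^{3/2}\|v\|^2 .$$
By (3) and (F1), it follows that
$$\|\Gamma(h)-\Gamma(h^{(k)})\|_F\prec n^{3/4}/n+n^{-1/2}\prec n^{-1/4}.$$
Apply this bound and (F2) to the sample without observation 1. The result is
$$\|\hat V-V\|_F+\|\hat W-W\|_F\prec n^{1/4}.$$

Substitute this and (13) into (12). Then use (11) with $U=V+WA^{(1)\top}$. Finally, (4) gives $\|A-A^{(1)}\|_F\prec1$. Together these yield
$$\mathbb E\langle S,F_s(S)\rangle=\mathbb E\langle V+WA^\top,J(S)\rangle+O_\prec(n^{1/4}/s^2).\tag{14}$$

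**Step 3: the term $WA^\top$ is negligible.** Let $A_k=(M-a_kz_kx_k^\top)G^{(k)}$, so that $\mathbb E_kA_k=0$. We have
$$A-\frac1n\sum_kA_k=\frac1n\sum_kM(G-G^{(k)})-\frac1n\sum_kz_k(Gx_k-a_kG^{(k)}x_k)^\top .$$
By (4), both terms on the right have Frobenius norm $\prec1$. For the second, use $\|Z^\top B\|_F\le\|Z\|\|B\|_F$. Exchangeability gives
$$\mathbb E\langle WA^\top,J(S)\rangle=\mathbb E\langle U,J(S)\rangle+O_\prec(1/s),\qquad U=WA_1^\top.$$
Write $U=B(M^\top-a_1x_1z_1^\top)$ with $B=WG^{(1)}\prec1$. Up to bounded factors, the terms of $\langle U,U'\rangle$ have the forms
$$\|BM^\top\|_F^2,\qquad z_1^\top MB^\top Bx_1,\qquad\langle Bx_1,Bx_1'\rangle\langle z_1,z_1'\rangle.$$
Each is $\prec n$. Also $\mathbb E\langle U,J(S^{(1)})\rangle=0$, because $\mathbb E_1U=0$. So (11) and (14) prove (10).

**Step 4: interpolation.** Let $f$ be 1-Lipschitz, and let $Y\sim N(0,V)$ be independent of everything else. For $0<\theta<\pi/2$, set
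$$F^\theta(v)=\mathbb E\nabla f\big(v\cos\theta+(Y+sg)\sin\theta\big).$$
Then $\|F^\theta\|\le1$ and $F^\theta_s(v)=\mathbb E\nabla f_s(v\cos\theta+Y\sin\theta)$. Gaussian integration by parts in $Y$ gives
$$\frac d{d\theta}\mathbb Ef_s(S\cos\theta+Y\sin\theta)=-\sin\theta\ \mathbb E\big[\langle S,F_s^\theta(S)\rangle-\langle V,\nabla F^\theta_s(S)\rangle\big].$$
Integrate in $\theta$, and use (10) and $|f-f_s|\le s\sqrt p$. By Kantorovich duality,
$$\mathcal W_1(S,Y)\prec s\sqrt p+n^{1/4}/s^2\prec n^{5/12}.$$
Dividing by $\sqrt n$ finishes the proof. ∎

## 4. From smooth penalties to the Lasso

For $0<\mu\le1$, take
$$\rho_j(t)=\lambda\sqrt{(\sqrt n\beta_j+t)^2+\mu^2}+\mu t^2/2 .$$
This satisfies (2) with some $L=L(\mu)$, and
$$0\le R(v)-\lambda\|\beta+v\|_1/\sqrt n\le\mu(\lambda K+\|v\|^2/2).\tag{15}$$
From now on $h,r,e,a,\bar G$ refer to this penalty. Put $\hat h=\hat\beta-\beta$ and $\hat h^{(i)}=\hat\beta^{(i)}-\beta$.

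The constants $c,C$ below do not depend on $\mu$. Bounds involving them hold for $\mu\le\mu_0$ and $n\ge n_0(\mu)$. Write $Y_1\approx Y_2$ if
$$\lim_{\mu\downarrow0}\limsup_{n\to\infty}\mathbb P(\|Y_1-Y_2\|>t)=0\quad\text{for every }t>0.$$
By a diagonal argument, finitely many such relations become convergence in probability along a sufficiently slow sequence $\mu_n\downarrow0$.

We need two published facts.

* For every $X$, the residual $\hat r$ is unique and 1-Lipschitz in $y$. For almost every $y$, its divergence is $n-\mathrm{df}$, and the active columns of every Lasso solution have rank $\mathrm{df}$ [TT]. In particular, $\mathrm{df}\le\|\hat\beta\|_0\le|\mathcal J|$ almost surely.
* For Lipschitz $f:\mathbb R^n\to\mathbb R^n$, the second-order Stein formula [BZ1] states that $\mathbb E(\varepsilon^\top f(\varepsilon)-\sigma^2\operatorname{div}f(\varepsilon))^2=\sigma^2\mathbb E\|f(\varepsilon)\|^2+\sigma^4\mathbb E\operatorname{tr}((\nabla f(\varepsilon))^2)$.

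Comparing the Lasso objective at $\hat\beta$ and at $\beta$ gives $\mathbb E\|\hat r\|^2\le Cn$. Applying the two facts conditionally on $X$, we get
$$\varepsilon^\top\hat r/n=\sigma^2(1-\mathrm{df}/n)+O_{\mathbb P}(n^{-1/2}).\tag{16}$$

**Proposition 9.** Under (A) and (SB), we have $\mathbb Ee_1^4\le C$, $\mathbb Ea_1\ge c$, $\operatorname{tr}\bar G\le Cn$, and
$$\hat h\approx h,\qquad\hat r/\sqrt n\approx r/\sqrt n,\qquad\hat e/\sqrt n\approx e/\sqrt n,\qquad1-\mathrm{df}/n\approx\mathbb Ea_1 .$$

*Proof.* **Step 1: boundedness and residuals.** Bernstein's inequality and the standard net argument [Ve, Chapter 4] give an event $\mathcal G$ of probability at least $1-Ce^{-cn}$ with the following properties. On $\mathcal G$, we have $\|X\|+\|\varepsilon\|\le C\sqrt n$, and $\|Xv\|\ge c\sqrt n\|v\|$ for all $\lceil cn\rceil$-sparse $v$. The same bounds hold with any one row deleted.

After removing the $\lceil cn\rceil$ largest entries of any $v$, the remainder has norm at most $\|v\|_1/\sqrt{cn}$. So on $\mathcal G$,
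$$\|v\|\le C(\|Xv\|+\|v\|_1)/\sqrt n\quad\text{for all }v.$$
Comparing each objective with its value at $v=0$ bounds the right side at the minimizer. Hence $h,\hat h,h^{(i)},\hat h^{(i)}$ all have norm at most $C$ on $\mathcal G$. Together with $h^{(1)}\prec1$, this gives $\mathbb Ee_1^4\le C$.

The Lasso objective at $\beta+h$ exceeds its minimum by at least $\|r-\hat r\|^2/(2n)$. By (15), the excess is at most $C\mu$ on $\mathcal G$. Thus
$$\|r-\hat r\|^2\le C\mu n\quad\text{on }\mathcal G.\tag{17}$$
By (3) and Lemma 6, $\varepsilon^\top r/n=\sigma^2\mathbb Ea_1+o_{\mathbb P}(1)$. With (16) and (17), this gives $1-\mathrm{df}/n\approx\mathbb Ea_1$.

**Step 2: a bound on $\operatorname{tr}\bar G$ uniform in $\mu$.** On $\mathcal G$,
$$\lambda^2n\,\mathrm{df}\le\|X^\top\hat r\|^2\le Cn\|\hat r\|^2.$$
Combining this with (16) gives $1\le C(\|\hat r\|^2/n+\|\hat r\|/\sqrt n)+o_{\mathbb P}(1)$. So $\|\hat r\|^2\ge cn$ with probability tending to one. By (17), (3) and Cauchy–Schwarz,
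$$c\le\mathbb Er_1^2=\mathbb Ea_1^2e_1^2+o(1)\le C(\mathbb Ea_1)^{1/2}+o(1).$$
Hence $\mathbb Ea_1\ge c_1>0$, and $\mathbb P(a_1\ge c_1/2)\ge c_1/2$. It follows that
$$\mathbb P(x^\top\bar Gx\le2n/c_1)\ge c_1/2-o(1).$$
Let $t$ be given by (SB) for $\delta=c_1/4$. Suppose $\operatorname{tr}\bar G\ge2n/(c_1t)$ along a subsequence, with $\mu$ fixed. Then $B_n=n\bar G/\operatorname{tr}\bar G$ has bounded norm and violates (SB). So $\operatorname{tr}\bar G\le Cn$, and consequently $\mathbb E(1/a_i)\le C$.

**Step 3: randomizing one noise variable.** Put $v_i=\hat h^{(i)}-h^{(i)}$ and
$$Y_i=a_i|x_i^\top v_i|=a_i|\hat e_i-e_i|.$$
Comparing the full and leave-one-out Lasso objectives shows that $|\hat r_i|\le|\hat e_i|$. Hence
$$Y_i\le2|\hat e_i|+D_i,\qquad D_i=|a_ie_i-r_i|+|r_i-\hat r_i|.$$
The $D_i$ are exchangeable, so (3) and (17) give $D_i\approx0$ uniformly in $i$.

Neither $Y_i$ nor $x_i^\top\hat h^{(i)}$ depends on $\varepsilon_i$. Condition on everything except $\varepsilon_i$, and fix $t,b>0$. If $|x_i^\top\hat h^{(i)}|\le b$, then $|\hat e_i|\le t$ has conditional probability at least some $\pi(t,b)>0$, because $\varepsilon_i$ is Gaussian. Therefore
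$$\mathbb P(Y_i>3t)\le\mathbb P(|x_i^\top\hat h^{(i)}|>b)+\frac{\mathbb P(D_i>t)}{\pi(t,b)}.$$
The first term is at most $C/b^2+o(1)$. Let $n\to\infty$, then $\mu\to0$, then $b\to\infty$. We get $Y_i\approx0$. By Step 2, $x_i^\top v_i\approx0$, uniformly in $i$.

The Paley–Zygmund inequality and (A) give $\mathbb P(|x^\top v|\ge c\|v\|)\ge c$ for every fixed $v$. Since $v_i$ is independent of $x_i$, we conclude that $v_i\approx0$ uniformly in $i$. Moreover,
$$\mathbb E\big[\mathbf 1_{\mathcal G}\|\hat e-e\|^2/n\big]\le C\max_i\mathbb E\min(\|v_i\|^2,C),$$
so $\hat e/\sqrt n\approx e/\sqrt n$.

Finally, run the same argument with $n+1$ observations and unchanged normalizations. Deleting the added observation returns our sample. Thus $\hat h-h=v_{n+1}\approx0$. ∎

## 5. Proofs of the main results

The couplings supplied by Theorem 7 can be realized jointly with the data, by the gluing lemma.

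### Proof of Theorem 3

For fixed $\mu$, apply Theorem 7 with $z=\Sigma^{-1}x/a(x)$. This is allowed because $1/a\le1+C_0/\mu$. Then $M=I$, and $V$ equals
$$\Omega:=\Sigma^{-1}\mathbb E[e_1^2x_1x_1^\top]\Sigma^{-1}.$$
The bounds on $\Omega$ follow from $\mathbb E[e_1^2\mid x_1]\ge\sigma^2$ and $\mathbb Ee_1^4\le C$. By (3), $Z^\top r/n=\Sigma^{-1}X^\top e/n+O_\prec(n^{-1/2})$. Proposition 9 and Theorem 7 give
$$\tilde\beta-\beta\approx h+\Sigma^{-1}X^\top e/n\approx\Omega^{1/2}g/\sqrt n .$$

Define $\omega_j^2$ like $\hat\omega_j^2$, with $e$ in place of $\hat e$. Lemma 6 gives $\max_j\mathbb E|\omega_j^2-\Omega_{jj}|\to0$. On $\mathcal G$,
$$\frac1p\sum_j|\hat\omega_j^2-\omega_j^2|\le\frac Cn\sum_i|\hat e_i^2-e_i^2|\approx0 .$$
Let $\mu=\mu_n\downarrow0$ slowly. ∎

*Remark.* For the elastic net with a fixed positive ridge coefficient and $\|\beta\|\le K$, Theorem 3 holds under (A) alone. Add the ridge term to $\rho_j$. Strong convexity then gives $\|\hat h-h\|^2\le C\mu$ and $\|v_i\|^2\le C\mu$ on $\mathcal G$ directly, so (SB) is not needed.

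### Proof of Theorem 1

**The coupling.** Fix $\mu$, take $z=x$, and set $\zeta=\mathbb Ea_1$ and $\tau^2=\mathbb Ee_1^2$. These lie in the stated ranges by Proposition 9. Applying (Q) to $\bar G$ shows that $a_1-\zeta\to0$ in every $L^q$. Hence $\|M-\zeta\Sigma\|\to0$.

Let $f=a_1^2e_1^2-\zeta^2\tau^2$ and $B=V-\zeta^2\tau^2\Sigma=\mathbb E[fx_1x_1^\top]$. We have $\mathbb Ef\to0$, $\mathbb Ef^2\le C$ and $\|B\|\le C$. Apply (Q) to $B$ itself. The convergence holds in $L^2$, because $x^\top Bx/n$ is bounded in $L^4$. Therefore
$$\frac{\|B\|_F^2}n=\mathbb E\Big[f\,\frac{x_1^\top Bx_1-\operatorname{tr}B\Sigma}n\Big]+\frac{\operatorname{tr}B\Sigma}n\,\mathbb Ef\longrightarrow0 .$$
The Powers–Størmer inequality bounds $\|V^{1/2}-\zeta\tau\Sigma^{1/2}\|_F^2$ by the trace norm of $B$, which is at most $\sqrt p\|B\|_F=o(n)$.

Now combine Theorem 7, Lemma 6, (3) and Proposition 9. Along a slow sequence $\mu_n\downarrow0$, the following hold up to $o_{\mathbb P}(1)$ errors:
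$$\frac{X^\top\hat r}n+\zeta\Sigma\hat h=\frac{\zeta\tau\Sigma^{1/2}g}{\sqrt n},\qquad1-\frac{\mathrm{df}}n=\zeta,\qquad\frac{\|\hat r\|^2}n=\zeta^2\tau^2,\qquad\|\hat h\|_\Sigma^2=\tau^2-\sigma^2.\tag{18}$$
Thus $\check\beta=\hat\beta+\Sigma^{-1}X^\top\hat r/(n\zeta)$ satisfies $\|\check\beta-\beta^g\|\to0$ in probability. The Lasso optimality conditions say exactly that $\hat\beta=\eta(\check\beta;\zeta)$. The map $\eta(\cdot;\zeta)$ is 1-Lipschitz for $\|\cdot\|_\Sigma$. This proves the coupling statement for $\hat k=\mathrm{df}$.

**The other choices of $\hat k$.** It suffices to show $|\mathcal J|-\mathrm{df}=o_{\mathbb P}(n)$. This quantity does not depend on the chosen minimizer. By Carathéodory's theorem, we may choose $\hat\beta$ with $\|\hat\beta\|_0\le\mathrm{df}$.

Put $\theta=\sqrt n\,\eta(\beta^g;\zeta)$, $t=\sqrt n\,\zeta\Sigma\beta^g$ and $w=t-\zeta\Sigma\theta$. Then $\theta$ minimizes
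$$\tfrac\zeta2\|\theta\|_\Sigma^2-t^\top\theta+\lambda\|\theta\|_1.$$
Fix $t_{-j}$. Remove the terms $-t_j\theta_j+\lambda|\theta_j|$ and minimize over $\theta_{-j}$, obtaining a function $\phi(\theta_j)$. It is convex, and $\phi(v)-\zeta\Sigma_{jj}v^2/2$ is concave. So $\phi'$ is $C$-Lipschitz. The envelope theorem gives $w_j=t_j-\phi'(\theta_j)$.

If $|\theta_j|\le\delta$ and $||w_j|-\lambda|\le\delta$, then $t_j$ is within $C\delta$ of one of the two points $\phi'(0)\pm\lambda$. Given $t_{-j}$, the variable $t_j$ is Gaussian with variance at least $c$. This event therefore has probability at most $C\delta$.

The coupling gives $\|\sqrt n\hat\beta-\theta\|^2+\|X^\top\hat r/\sqrt n-w\|^2=o_{\mathbb P}(n)$. Hence all but $o_{\mathbb P}(n)$ of the indices $j\in\mathcal J$ with $\hat\beta_j=0$ satisfy the event above. Letting $\delta\to0$ proves the claim.

**The equations (1).** We have $\Sigma^{1/2}\hat h=u+o_{\mathbb P}(1)$, so $\|u\|^2=\tau^2-\sigma^2+o_{\mathbb P}(1)$. By (16) and (18),
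$$\hat h^\top X^\top\hat r/n=(\varepsilon-\hat r)^\top\hat r/n=\sigma^2\zeta-\zeta^2\tau^2+o_{\mathbb P}(1).$$
Taking the inner product of the first relation in (18) with $\hat h$ gives $\langle g,u\rangle/\sqrt n=\tau(1-\zeta)+o_{\mathbb P}(1)$. The vector $u$ is bounded in probability and is a $(\tau/\sqrt n)$-Lipschitz function of $g$. It therefore has bounded moments, and we may take expectations.

**Uniqueness.** Let $(\tau_k,\zeta_k)$, $k=1,2$, satisfy (1) in the stated ranges. Build $u_1,u_2$ from the same $g$. Monotonicity of the $\ell_1$ subdifferential gives
$$\big\langle\zeta_1(\tau_1g/\sqrt n-u_1)-\zeta_2(\tau_2g/\sqrt n-u_2),\ u_1-u_2\big\rangle\ge0 .$$
Put $\kappa=\tau_1\tau_2-\sigma^2-\mathbb E\langle u_1,u_2\rangle$. Taking expectations and using (1) gives
$$(\zeta_1\tau_1-\zeta_2\tau_2)^2+(\zeta_1+\zeta_2)\kappa\le o(1).$$
On the other hand, (1) also gives
$$\frac{2\kappa}{\tau_1\tau_2}=\Big(\frac\sigma{\tau_1}-\frac\sigma{\tau_2}\Big)^2+\mathbb E\Big\|\frac{u_1}{\tau_1}-\frac{u_2}{\tau_2}\Big\|^2+o(1).$$
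So $\tau_1-\tau_2\to0$ and $\zeta_1-\zeta_2\to0$. Gaussian rows satisfy (A) and (Q), which gives the last assertion. ∎

### Proof of Proposition 2

Here $\Sigma=I$, and (SB) holds because $x^\top Bx\ge w^\top Bw/2$ for $B\succeq0$. The Lasso solution is almost surely unique, and the three choices of $\hat k$ coincide.

Take $z=x$. Invariance under signed permutations of the coordinates gives $\bar G=\bar\gamma I$, $M=mI$ and $V=vI$. Put $\zeta=\mathbb Ea_1$. Proposition 9 gives $\bar\gamma\le C$, and hence $c\le v\le C$. Choose $\mu_n\downarrow0$ slowly. From any subsequence, extract a further one along which $\bar\gamma$ and $v$ converge. Using the same letters for the limits,
$$\zeta=\mathbb E\frac1{1+\bar\gamma\varrho^2},\qquad m=\mathbb E\frac{\varrho^2}{1+\bar\gamma\varrho^2}.$$

Let $\xi=X^\top\hat r/\sqrt n+m\sqrt n\hat\beta$. By Theorem 7 and Proposition 9, the empirical law of its entries converges in probability to $N(0,v)$, and $1-\mathrm{df}/n\to\zeta$. Let $\psi(t)=\max(-\lambda,\min(t,\lambda))$. The optimality conditions give $(X^\top\hat r)_j/\sqrt n=\psi(\xi_j)$, and $\hat\beta_j\ne0$ exactly when $|\xi_j|>\lambda$.

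Hence $1-\zeta=\mathbb P(|N(0,v)|>\lambda)>0$, so $\bar\gamma>0$. It follows that
$$m-\zeta=\operatorname{Cov}\big(\varrho^2,(1+\bar\gamma\varrho^2)^{-1}\big)<0 .$$
The empirical law of the $\sqrt n\hat\beta^d_j$ thus converges to the image of $N(0,v)$ under
$$t\mapsto\frac{t-\psi(t)}m+\frac{\psi(t)}\zeta .$$
By exchangeability, so does the law of each coordinate. This map is continuous, strictly increasing and not affine. Comparing quantiles shows that the image law is not Gaussian. ∎

### Proof of Corollary 4

In both cases there is a Gaussian vector $(N_j)$, with standard normal marginals and covariance of bounded operator norm, such that
$$\frac1p\sum_j\mathbb E\min(1,|T_j-N_j|)\to0.$$
Markov's inequality gives part 1.

For Lipschitz $f$, the Gaussian Poincaré inequality gives $\operatorname{Var}(p^{-1}\sum_{j\in\mathcal I}f(N_j))=O(1/p)$. Approximating indicators by Lipschitz functions gives part 2 for each $t$. Monotonicity and the continuity of $\Phi$ make it uniform in $t$.

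For part 3, take $\mathcal I=\{j:\beta_j=0\}$. If there are $k$ rejections, the threshold is $\alpha k/p$. By part 2, the number of false rejections is $|\mathcal I|\alpha k/p+o_{\mathbb P}(p)$. Divide by $k\ge\delta p$. ∎

## References

* [BaZ] Z. Bai, W. Zhou. Large sample covariance matrices without independence structures in columns. *Statist. Sinica* 18 (2008).
* [Bo] T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* 178 (2020).
* [BZ1] P. Bellec, C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49 (2021).
* [BZ2] P. Bellec, C.-H. Zhang. De-biasing convex regularized estimators and interval estimation in linear models. arXiv:1912.11943.
* [CMW] M. Celentano, A. Montanari, Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. arXiv:2007.13716.
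* [EK] N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* 170 (2018).
* [GAH] R. Ghane, D. Akhtiamov, B. Hassibi. Universality in transfer learning for linear models. arXiv:2410.02164.
* [HS] Q. Han, Y. Shen. Universality of regularized regression estimators in high dimensions. arXiv:2206.07936.
* [JM] A. Javanmard, A. Montanari. Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory. *IEEE Trans. Inform. Theory* 60 (2014).
* [LiS] Y. Li, P. Sur. Spectrum-aware debiasing. arXiv:2309.07810.
* [Liu] J. Liu. Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063.
* [LS] S. Lahiry, P. Sur. Universality in block dependent linear models with applications to nonparametric regression. arXiv:2401.00344.
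* [MM] L. Miolane, A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. *Ann. Statist.* 49 (2021).
* [MP] S. Mesforush, R. Parhi. Lasso universality under linearly dependent covariates in the sparse regime. arXiv:2608.08390.
* [MS] A. Montanari, B. Saeed. Universality of empirical risk minimization. *COLT* (2022).
* [TI] T. Tsuda, M. Imaizumi. Universality of estimators for high-dimensional linear models with block dependency. arXiv:2410.19244.
* [TT] R. J. Tibshirani, J. Taylor. Degrees of freedom in lasso problems. *Ann. Statist.* 40 (2012).
* [Ve] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press (2018).
* [WJ] W. Wang, L. Janson. A power analysis of the conditional randomization test and knockoffs. arXiv:2010.02304.
* [YLTL] C. Yaakoubi, C. Louart, M. Tiomoko, Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.
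* [ZLTL] T. Zhang, C. Louart, M. Tiomoko, Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.
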